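\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf k}
\newcommand{\z}[1]{\mathcal Z_{#1}}
\newcommand{\zk}{\mathcal Z_K}
\newcommand{\hz}[1]{\widehat{\mathcal Z}_{#1}}
\newcommand{\rz}[1]{\mathbb R\mathcal Z_{#1}}
\newcommand{\rzk}{\mathbb R\mathcal Z_K}
\newcommand{\hrz}[1]{\mathbb R\widehat{\mathcal Z}_{#1}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Powers of ideals, matroids and unstable splittings]{Moment-Angle Complexes of Powers of Ideals and of Matroids, and their Unstable Splittings}
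\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P15, 55M30, 55U10, 13F55; Secondary 05B35}
\keywords{moment-angle complex, polyhedral product, Golod ring, symbolic power, matroid, Lusternik--Schnirelmann category}

\begin{abstract}
We prove a topological form of the classical criterion that a ring is Golod when its Koszul cycles can be chosen to multiply to zero. It follows that the moment-angle complex of the $k$-th ordinary, symbolic or integrally closed power of any monomial ideal splits as a wedge of suspensions for all $k\geq 2$. We also prove the Golod conjecture for all matroids, and compute the Lusternik--Schnirelmann category of their moment-angle complexes.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a polynomial ring over a field $\kk$, with graded maximal ideal $\fm$. A homogeneous ideal $\fc\subseteq\fm^2$ is \emph{Golod} if all products and Massey products vanish in the positive part of the Koszul homology $\Tor^S(S/\fc,\kk)$~\cite{Golod}. A simplicial complex $K$ on $[n]=\{1,\ldots,n\}$ is Golod over $\kk$ if its Stanley--Reisner ideal is. The Koszul homology of the face ring $\kk[K]$ is the cohomology of the moment-angle complex $\zk$:
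\begin{equation}\label{EHochster}
H^*(\zk;\kk)\cong\Tor^S(\kk[K],\kk)\cong\bigoplus_{I\subseteq[n]}\tilde H^*(\Sigma^{|I|+1}|K_I|;\kk),
\end{equation}
where $K_I$ is the full subcomplex on $I$~\cite{BP}. We say that $\zk$ \emph{splits} if
$$
\zk\simeq\bigvee_{\emptyset\neq I\subseteq[n]}\Sigma^{|I|+1}|K_I|.
$$
Such an equivalence always exists after one suspension~\cite{BBCG}. It exists unstably exactly when $\zk$ is a co-$H$-space, and then $K$ is Golod over every field~\cite{IK}.

The converse is the \emph{Golod conjecture}. Iriye and Yano~\cite{IY} showed that it fails in general, so the problem is to find out which Golod ideals do give splittings. Beben and Grbi\'c~\cite{BG2} proved that for an $\frac n3$-neighbourly complex it is necessary and sufficient that the inclusions $|K_{I\cup J}|\to|K_I\ast K_J|$, for disjoint non-empty $I$ and $J$, be nullhomotopic after $|I\cup J|$ suspensions. For general $K$ their method requires a coherent system of nullhomotopies~\cite{BG1}. Splittings are also known for Golod flag complexes~\cite{GPTW}, for complexes whose resolutions satisfy a linearity condition~\cite{GT,IK,AB}, for complexes that are very neighbourly for their dimension~\cite{IK}, and for complexes whose missing faces meet pairwise~\cite{Tril}.

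These results leave out one of the main sources of Golod ideals in algebra. Herzog and Huneke~\cite{HH} showed that in characteristic zero the $k$-th ordinary and symbolic powers of \emph{every} homogeneous ideal are Golod for $k\geq2$. Their proof finds Koszul cycles whose products are zero, and not merely boundaries. Our first theorem carries this mechanism over to topology. It assumes neither neighbourliness nor any coherence.

\begin{theorem}\label{TMain}
Suppose that for each non-empty $I\subseteq[n]$ there is a subcomplex $L_I\subseteq K_I$ such that
\begin{enumerate}
\item the inclusion $|L_I|\to|K_I|$ is nullhomotopic;
\item $\sigma\cup\tau\notin K$ whenever $\sigma\in K_I-L_I$, $\tau\in K_J-L_J$ and $I\cap J=\emptyset$.
\end{enumerate}
Then $\zk$ splits.
\end{theorem}

In terms of~\eqref{EHochster}, condition~(1) lets us represent all classes by cocycles supported off the $L_I$. Condition~(2) says that these cocycles multiply to zero term by term.

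One case can be read off from the \emph{missing faces} of $K$, that is, its minimal non-faces. For a missing face $\mu$ write $\mu^-=\mu-\{\max\mu\}$. Consider families $\mu_1,\ldots,\mu_m$ of pairwise disjoint missing faces, and let
\begin{itemize}
\item $s(K)$ be the largest size of such a family with $K_{\mu_1\cup\cdots\cup\mu_m}=\partial\mu_1\ast\cdots\ast\partial\mu_m$;
\item $g(K)$ be the largest size of such a family with $\mu_1^-\cup\cdots\cup\mu_m^-\in K$.
\end{itemize}
The number $g(K)$ depends on the order of the vertices, which we are free to choose.

\begin{theorem}\label{TOrder}
For every simplicial complex $K$ we have $s(K)\leq\cat(\zk)\leq g(K)$. If $g(K)\leq1$, then $\zk$ splits. If in addition any two vertices of $K$ span an edge, then for all based $CW$-complexes $X_1,\ldots,X_n$,
\begin{equation}\label{EGeneral}
(C\underline X,\underline X)^K\simeq\bigvee_{\emptyset\neq I\subseteq[n]}\Sigma|K_I|\wedge\bigwedge_{i\in I}X_i.
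\end{equation}
\end{theorem}

\begin{remark}
A Golod complex has $s(K)\leq1$. This is the gcd condition of~\cite{Joellenbeck}: given two disjoint missing faces, one can delete \emph{some} vertex from each so that their union remains a non-face. The condition $g(K)\leq1$ asks that the \emph{largest} vertices will do. It is not necessary for a splitting. For instance, a long path fails it in every order, although its moment-angle complex splits~\cite{GPTW}.
\end{remark}

A monomial ideal $\fc\subseteq\fm^2$ determines by polarisation a simplicial complex $K(\fc)$, and the cohomology of $\z{\fc}=\z{K(\fc)}$ is the Koszul homology of $S/\fc$. We obtain the Herzog--Huneke theorem for monomial ideals at the level of spaces.

\begin{theorem}\label{TPowers}
Let $\fa$ be any proper monomial ideal and let $k\geq2$. Let $\fc$ be the power $\fa^k$, the symbolic power $\fa^{(k)}$, the integral closure $\overline{\fa^k}$, or the ideal generated by the squarefree monomials in one of these. Then $\z{\fc}$ splits. If $\fc\subseteq\fm^3$, then \eqref{EGeneral} holds for $K(\fc)$.
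\end{theorem}

The same holds for all strongly Golod and lcm-strongly Golod monomial ideals (Remark~\ref{RAlgebra}). There is also a relative version, a topological counterpart of a theorem of Levin on Golod homomorphisms (Proposition~\ref{PLevin}).

For matroids the two bounds in Theorem~\ref{TOrder} agree. This proves the Golod conjecture for them and identifies the Golod ones.

\begin{theorem}\label{TMatroid}
Let $K$ be the complex of independent sets of a loopless matroid $M$. Then $\cat(\zk)$ equals the cup length of $H^*(\zk;\kk)$, and is the largest $m$ such that some restriction of $M$ is a direct sum of $m$ circuits. Moreover, the following are equivalent:
\begin{enumerate}
\item $K$ is Golod over some field;
\item no restriction of $M$ is a direct sum of two circuits;
\item $\zk$ is a co-$H$-space;
\item $\zk$ is homotopy equivalent to a wedge of spheres.
\end{enumerate}
\end{theorem}

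\begin{example}
If every set of $k$ vertices is a face, then $|\mu^-|\geq k$ for all missing faces $\mu$, and so $g(K)\leq(\dim K+1)/k$. Thus $\zk$ splits when $\dim K\leq2k-2$, as in~\cite{IK}.

Next let $K$ be shifted, so that a non-face stays a non-face when one of its vertices is replaced by a smaller one. Given disjoint missing faces with $\max\mu>\max\nu$, any $u\in\nu^-$ gives a non-face $\mu^-\cup\{u\}$. Hence $g(K)\leq 1$, and we recover the splitting of~\cite{GT}.
\end{example}

\begin{example}
For $\fa=(x_1y_1,\ldots,x_ry_r)$ we have $\z{\fa}\simeq(S^3)^{\times r}$. The complex $K(\fa^2)$ has $4r$ vertices and all its missing faces have four, so for large $r$ it is far from $\frac n3$-neighbourly. Nevertheless $\z{\fa^2}$ splits.

The summands in Theorem~\ref{TPowers} can have any stable homotopy type. Let $\fb$ be the Stanley--Reisner ideal of a complex $N$, and put $\fa=(z)+y\fb$ for new variables $y,z$. The squarefree monomials of $\fa^2$ generate $yz\fb$. So $K(\fa^2)$ has a full subcomplex homotopy equivalent to $\Sigma^2|N|$.
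\end{example}

The hypotheses above have algebraic ancestors. Cycles with zero products are used in~\cite{Golod,HH,RS}, and an order on the variables is used in~\cite{HM}. That only products in small multidegrees need checking is the point of~\cite{DeStefani,BCD}. The new step is geometric. We give each subset $I$ its own piece of the disc $D^2$, and this separates the supports of the maps $\zk\to\Sigma^{|I|+1}|K_I|$. They then define a map into the wedge directly, and no higher homotopies have to be constructed.

\section{Some Background}

\subsection{Conventions}

Every element of $[n]$ is a vertex of $K$. Subcomplexes contain the empty face, but may omit vertices. The discs $D^1\subset\mathbb R$ and $D^2\subset\mathbb C$ are based at $-1$. We write $\cat(Y)\leq m$ if $Y$ is covered by $m+1$ open sets whose inclusions are nullhomotopic. A connected $CW$-complex is a co-$H$-space if and only if its category is at most $1$, and cup length is a lower bound for category~\cite{CLOT}.

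\subsection{Moment-Angle Complexes}

For pairs $(X_i,A_i)$, the polyhedral product $(\underline X,\underline A)^K$ consists of those $x\in X_1\times\cdots\times X_n$ whose \emph{support}
$$
\supp(x)=\{i\mid x_i\notin A_i\}
$$
is a face of $K$. We have $\zk=(D^2,S^1)^K$ and $\rzk=(D^1,S^0)^K$. The space $\zk$ is simply connected, as it contains the $2$-skeleton of $(D^2)^{\times n}$. The coordinate projection $\zk\to\z{K_I}$ has a section, given by inserting basepoints.

For a subcomplex $L\subseteq K_I$, let $\hz{L}$ be the image of $(D^2,S^1)^L\subseteq(D^2)^{\times I}$ in the smash product $(D^2)^{\wedge I}$, and define $\hrz{L}$ in the same way. There are homotopy equivalences
\begin{equation}\label{ESmash}
\hz{L}\simeq\Sigma^{|I|+1}|L|,\qquad\hrz{L}\simeq\Sigma|L|,
\end{equation}
natural for inclusions of subcomplexes~\cite{BBCG}; see also~\cite[Section~2.2]{BG2}. Let
$$
q_I\colon\zk\longrightarrow\hz{K_I},\qquad q_I\colon\rzk\longrightarrow\hrz{K_I}
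$$
send a point to the smash of its coordinates indexed by $I$. Finally, let $\rzk^{n-1}\subseteq\rzk$ consist of the points with at least one coordinate equal to the basepoint.

\begin{lemma}\label{LHomology}
The maps $q_I$ induce isomorphisms in integral homology
$$
\tilde H_*(\zk)\cong\bigoplus_{\emptyset\neq I\subseteq[n]}\tilde H_*(\hz{K_I}),\qquad
\tilde H_*(\rzk^{n-1})\cong\bigoplus_{\emptyset\neq I\subsetneq[n]}\tilde H_*(\hrz{K_I}).
$$
\end{lemma}

\begin{proof}
Give the disc three cells: the basepoint $e$, the rest of the boundary, and the interior. Its cellular chain complex is $\mathbb Ze\oplus\tilde C$, where $\tilde C$ is the kernel of the augmentation. The chains of $\zk$, or of $\rzk$, therefore decompose as $\bigoplus_{J\subseteq[n]}C_J$, where $C_J$ has tensor factors from $\tilde C$ exactly in the positions $J$. The chains of $\rzk^{n-1}$ are the summands with $J\neq[n]$.

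The map $q_I$ sends $C_I$ isomorphically onto the chains of its target relative to the basepoint. If $J\not\subseteq I$, then $C_J$ is killed by the projection onto the coordinates in $I$. If $J\subsetneq I$, then it is killed on passing to the smash product.
\end{proof}

\subsection{Splitting Conditions}

We use the following results of Iriye and Kishimoto.

\begin{proposition}[Theorems~3.1 and~1.2 in~\cite{IK}]\label{PFatWedge}
The space $\rzk$ is obtained from $\rzk^{n-1}$ by attaching a cone along a map $\varphi_K\colon|K|\to\rzk^{n-1}$. If $\varphi_{K_I}$ is nullhomotopic for every non-empty $I\subseteq[n]$, then \eqref{EGeneral} holds for all based $CW$-complexes $X_1,\ldots,X_n$.\qed
\end{proposition}

The next lemma is a real analogue of their theorem that $\zk$ splits if it is a co-$H$-space.

\begin{lemma}\label{LReal}
Suppose that any two vertices of $K$ span an edge and that $\rzk$ is a co-$H$-space. Then $\varphi_K$ is nullhomotopic.
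\end{lemma}

\begin{proof}
If $n\leq2$ then $|K|$ is contractible, so let $n\geq3$. The union of those facets of $(D^1)^{\times n}$ that contain the basepoint is contractible. Its subcomplex $\rzk^{n-1}$ contains its $2$-skeleton, and so is simply connected. Each $\hrz{K_I}\simeq\Sigma|K_I|$ is simply connected too, since $K_I$ is connected.

An iterated comultiplication, followed by the wedge of the maps $q_I$, gives a map
$$
\rzk\longrightarrow\bigvee_{\emptyset\neq I\subsetneq[n]}\hrz{K_I}
$$
whose components are homotopic to the $q_I$. By Lemma~\ref{LHomology} its restriction to $\rzk^{n-1}$ is a homology isomorphism, and hence a homotopy equivalence. So the inclusion $\rzk^{n-1}\to\rzk$ has a left homotopy inverse. Its composite with $\varphi_K$ is nullhomotopic, and therefore so is $\varphi_K$.
\end{proof}

\subsection{Polarisation}

Let $S=\kk[x_1,\ldots,x_r]$. To a monomial $f=x_1^{a_1}\cdots x_r^{a_r}$ we assign the set
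$$
\mu_f=\{(i,j)\mid1\leq i\leq r,\ 1\leq j\leq a_i\}.
$$
For a monomial ideal $\fc\subseteq\fm^2$, the complex $K(\fc)$ has as missing faces the sets $\mu_f$, where $f$ runs over the minimal generators of $\fc$. Its vertex set is any finite set containing them. Additional vertices only multiply the polyhedral product by cones.

Two facts are immediate. The sets $\mu_f$ and $\mu_{f'}$ are disjoint if and only if $f$ and $f'$ are coprime, and then their union is $\mu_{ff'}$. Also, a set of vertices of the form $\mu_f$ is a non-face if and only if $f\in\fc$. The ideal $\fc$ is Golod if and only if $K(\fc)$ is; see~\cite{BCD}.

\section{Proofs of Theorems~\ref{TMain} and~\ref{TOrder}}

\begin{proof}[Proof of Theorem~\ref{TMain}]
Choose pairwise disjoint closed topological discs $H_I\subset D^2-\{-1\}$, one for each non-empty $I\subseteq[n]$, each cut off from $D^2$ by a short chord. Collapsing the closure of $D^2-H_I$ to a point turns $(D^2,S^1)$ into a pair homeomorphic to $(D^2,S^1)$. We obtain based maps
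$$
f_I\colon(D^2,S^1)\longrightarrow(D^2,S^1)
$$
that have degree one on $S^1$ and send $D^2-H_I$ to the basepoint. As $D^2$ is contractible, $f_I$ is homotopic to the identity through based maps of pairs. Applying this homotopy in each coordinate shows that
$$
q'_I\colon\zk\longrightarrow\hz{K_I},\qquad q'_I(x)=\bigwedge_{i\in I}f_I(x_i),
$$
is homotopic to $q_I$.

By condition~(1) and~\eqref{ESmash}, the inclusion $\hz{L_I}\to\hz{K_I}$ is nullhomotopic. By the homotopy extension property, the identity of $\hz{K_I}$ is homotopic to a map $r_I$ that sends $\hz{L_I}$ to the basepoint. Put $h_I=r_I\circ q'_I$, so that $h_I\simeq q_I$.

Suppose that $h_I(x)$ is not the basepoint. Then $q'_I(x)$ is not the basepoint, so
\begin{equation}\label{ESector}
x_i\in H_I\quad\text{for all }i\in I.
\end{equation}
Moreover $q'_I(x)\notin\hz{L_I}$, so the set $\sigma_I=\{i\in I\mid f_I(x_i)\notin S^1\}$ lies in $K_I-L_I$. Since $f_I(S^1)\subseteq S^1$, we have $\sigma_I\subseteq\supp(x)$.

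Now suppose that neither $h_I(x)$ nor $h_J(x)$ is the basepoint, where $I\neq J$. The discs $H_I$ and $H_J$ are disjoint, so \eqref{ESector} forces $I\cap J=\emptyset$. But $\sigma_I\cup\sigma_J$ is contained in the face $\supp(x)$, contrary to condition~(2).

Thus at each point at most one $h_I$ takes a value other than the basepoint. The product of the maps $h_I$ is therefore a map
$$
h\colon\zk\longrightarrow\bigvee_{\emptyset\neq I\subseteq[n]}\hz{K_I}\ \subseteq\prod_{\emptyset\neq I\subseteq[n]}\hz{K_I}.
$$
Its components are homotopic to the $q_I$, so it is a homology isomorphism by Lemma~\ref{LHomology}. Both spaces are simply connected $CW$-complexes. Hence $h$ is a homotopy equivalence, and \eqref{ESmash} finishes the proof.
\end{proof}

For the bound on category we first make some room around $\zk$. In the next two lemmas $D$ is $D^1$ or $D^2$, and $Z=(D,\partial D)^K$.

\begin{lemma}\label{LRetract}
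For an interior point $c$ of $D$, the space $Z$ is a retract of
$$
W_c=\{x\in D^{\times n}\mid\{i\mid x_i=c\}\in K\}.
$$
\end{lemma}

\begin{proof}
Using a homeomorphism of $D$ that fixes $\partial D$, we may take $c=0$. We may also assume that $K$ is not a simplex. For $x\in W_0$ set
$$
\rho(x)=\min_\mu\max_{i\in\mu}|x_i|,\qquad r(x)_i=\frac{x_i}{\max\{\rho(x),|x_i|\}},
$$
where $\mu$ runs over the missing faces. The function $\rho$ is continuous and positive on $W_0$. The support of $r(x)$ is $\{i\mid|x_i|<\rho(x)\}$, which contains no missing face, so $r(x)\in Z$. If $x\in Z$, then $\rho(x)=1$ and $r(x)=x$.
\end{proof}

We state the main lemma in a relative form. For $0\leq p\leq n$, define $g_p(K)$ in the same way as $g(K)$, but using only missing faces with $\max\mu>p$. Let $\pi\colon Z\to(D,\partial D)^{K_{[p]}}$ be the projection. When $p=0$ we have $g_0(K)=g(K)$, and $\pi$ is the map to a point.

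\begin{lemma}\label{LCover}
Let $m>g_p(K)$, and assume $m\leq2$ if $D=D^1$. Then $Z$ is covered by open sets $U_1,\ldots,U_m$ such that each inclusion $U_j\to Z$ factors up to homotopy through $\pi|_{U_j}$.
\end{lemma}

\begin{proof}
Choose distinct points $\theta_1,\ldots,\theta_m\in\partial D$. Put $c_j=\theta_j/2$ and $R_j=\{t\theta_j\mid\frac12\leq t\leq1\}$. The segments $R_j$ are pairwise disjoint. For each missing face $\mu$ with $\max\mu>p$, define a closed set
$$
B_j(\mu)=\{x\in Z\mid x_i=c_j\text{ for }i\in\mu^-,\text{ and }x_{\max\mu}\in R_j\},
$$
and let $U_j=Z-\bigcup_\mu B_j(\mu)$.

Suppose that $x$ lies in no $U_j$, say $x\in B_j(\mu_j)$ for each $j$. Then $x_i\in R_j$ for all $i\in\mu_j$, so the $\mu_j$ are pairwise disjoint. The $c_j$ are interior points, so $\mu_1^-\cup\cdots\cup\mu_m^-$ is contained in the face $\supp(x)$. This contradicts $m>g_p(K)$. Hence the $U_j$ cover $Z$.

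Fix $j$. Deform $U_j$ inside $D^{\times n}$ by moving the coordinates $x_n,x_{n-1},\ldots,x_{p+1}$ to $0$ along straight lines, one at a time and in this order. We claim that this homotopy stays in $W_{c_j}$.

If not, then for some $x\in U_j$, at some moment while the coordinate $v>p$ is moving, all coordinates indexed by a missing face $\mu$ are equal to $c_j$. The coordinates beyond $v$ are already $0$, so $\max\mu\leq v$. The coordinates before $v$ have not yet moved, so $x_i=c_j$ for $i\in\mu-\{v\}$. As $\mu\not\subseteq\supp(x)$, it follows that $v\in\mu$, and so $v=\max\mu$. Finally, the segment from $x_v$ to $0$ contains $c_j$, so $x_v\in R_j$. Thus $x\in B_j(\mu)$, a contradiction.

Compose the homotopy with a retraction $r\colon W_{c_j}\to Z$ from Lemma~\ref{LRetract}. This deforms the inclusion of $U_j$ to the map $x\mapsto r(x_1,\ldots,x_p,0,\ldots,0)$, which factors through $\pi$.
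\end{proof}

\begin{proof}[Proof of Theorem~\ref{TOrder}]
If $K_I=\partial\mu_1\ast\cdots\ast\partial\mu_m$, then the retract $\z{K_I}$ of $\zk$ is the product of the spheres $S^{2|\mu_j|-1}$. Together with Lemma~\ref{LCover} for $D=D^2$, $p=0$ and $m=g(K)+1$, this gives
\begin{equation}\label{EChain}
s(K)\ \leq\ \text{cup length of }H^*(\zk;\kk)\ \leq\ \cat(\zk)\ \leq\ g(K).
\end{equation}

Now let $g(K)\leq1$. For non-empty $I$ put
$$
L_I=\{\sigma\in K_I\mid\sigma\cup\{\max I\}\in K\}.
$$
This is a cone, so condition~(1) of Theorem~\ref{TMain} holds. If $\sigma\in K_I-L_I$, then $\sigma\cup\{\max I\}$ contains a missing face $\mu\subseteq I$. This $\mu$ contains $\max I$ because $\sigma$ is a face, and so $\mu^-\subseteq\sigma$. Likewise each $\tau\in K_J-L_J$ contains $\nu^-$ for a missing face $\nu\subseteq J$. If $I\cap J=\emptyset$, then $\mu$ and $\nu$ are disjoint, so $\mu^-\cup\nu^-\notin K$ and hence $\sigma\cup\tau\notin K$. Thus $\zk$ splits by Theorem~\ref{TMain}.

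The missing faces of $K_I$ are those of $K$ that lie in $I$, so $g(K_I)\leq1$ in the induced order. Lemma~\ref{LCover} for $D=D^1$, $p=0$ and $m=2$ shows that each $\rz{K_I}$ is a co-$H$-space. If any two vertices span an edge, then Lemma~\ref{LReal} applies to every $K_I$, and Proposition~\ref{PFatWedge} gives~\eqref{EGeneral}.
\end{proof}

\section{Proofs of Theorems~\ref{TPowers} and~\ref{TMatroid}}

For a monomial $f\neq1$, let $f^-$ be the quotient of $f$ by the variable of largest index that divides it.

\begin{lemma}\label{LIdeal}
Let $\fc\subseteq\fm^2$ be a monomial ideal such that
\begin{equation}\label{EIdeal}
f_1^-f_2^-\in\fc\quad\text{for all coprime minimal generators }f_1,f_2\text{ of }\fc.
\end{equation}
Then $\z{\fc}$ splits. If $\fc\subseteq\fm^3$, then \eqref{EGeneral} holds for $K(\fc)$.
\end{lemma}

\begin{proof}
Order the vertices $(i,j)$ lexicographically, so that $(\mu_f)^-=\mu_{f^-}$. Two disjoint missing faces come from coprime generators $f_1$ and $f_2$. Then $(\mu_{f_1})^-\cup(\mu_{f_2})^-=\mu_{f_1^-f_2^-}$, which is a non-face by~\eqref{EIdeal}. Hence $g(K(\fc))\leq1$. If $\fc\subseteq\fm^3$, then no missing face is an edge. Now apply Theorem~\ref{TOrder}.
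\end{proof}

\begin{proof}[Proof of Theorem~\ref{TPowers}]
We verify~\eqref{EIdeal} by the argument of~\cite{HH}. Let $(\fa_k)_{k\geq1}$ be one of the families $(\fa^k)$, $(\fa^{(k)})$, $(\overline{\fa^k})$. It is a decreasing family of proper monomial ideals with $\fa_j\fa_k\subseteq\fa_{j+k}$. We claim that for $k\geq2$,
\begin{equation}\label{EDivide}
f/x\in\fa_{k-1}\quad\text{whenever a variable $x$ divides a monomial $f\in\fa_k$.}
\end{equation}

For ordinary powers, write $f$ as a product of $k$ monomials in $\fa$, and divide one of them by $x$.

For symbolic powers, let $u_{\mathfrak p}$ be the product of the variables outside a minimal prime $\mathfrak p$ of $\fa$. Then $f\in\fa^{(k)}$ means that $fu_{\mathfrak p}^N\in\fa^k$ for every such $\mathfrak p$ and large $N$. So the claim follows from the ordinary case. The same argument applies if symbolic powers are defined using all associated primes.

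For integral closures, $f\in\overline{\fa^k}$ means that $f^N\in\fa^{kN}$ for some $N\geq1$. Applying the ordinary case $N$ times gives $(f/x)^N\in\fa^{(k-1)N}$. This proves~\eqref{EDivide}.

It follows from \eqref{EDivide} that $\fa_k\subseteq\fm^k$. For $k\geq2$ and monomials $f_1,f_2\in\fa_k$ it also gives
\begin{equation}\label{ESquare}
(f_1/x)(f_2/y)\in\fa_{2k-2}\subseteq\fa_k
\end{equation}
for any variables $x\mid f_1$ and $y\mid f_2$. So $\fa_k$ satisfies~\eqref{EIdeal}. If $f_1$ and $f_2$ are squarefree and coprime, then the product in~\eqref{ESquare} is squarefree. Hence the ideal generated by the squarefree monomials of $\fa_k$ satisfies~\eqref{EIdeal} as well. Lemma~\ref{LIdeal} completes the proof.
\end{proof}

\begin{remark}\label{RAlgebra}
Read differentiation of a monomial as division by a variable. Then the strongly Golod monomial ideals and the squarefree strongly Golod ideals of~\cite{HH} satisfy~\eqref{EIdeal}. So do the lcm-strongly Golod ideals of~\cite{DeStefani,BCD}, because a product of two coprime generators divides the least common multiple of all the generators. Lemma~\ref{LIdeal} therefore applies to all of these. It also shows that every ideal satisfying~\eqref{EIdeal} is Golod over every field. This extends the recent theorem of Briggs, Chau and De~Stefani~\cite{BCD} that lcm-strongly Golod ideals are Golod.
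\end{remark}

Levin~\cite{Levin} proved that the map from a local ring to its quotient by a high power of the maximal ideal is a Golod homomorphism. The relative form of Lemma~\ref{LCover} gives a corresponding statement for spaces, with an arbitrary moment-angle complex as the base.

\begin{proposition}\label{PLevin}
Let $\fa\subseteq\fm$ and $0\neq\fb\subseteq\fm^2$ be monomial ideals. Let $p$ be the degree of the least common multiple of the minimal generators of $\fb$, and let $k>p$. Then $\z{\fb}$ is a retract of $\z{\fb+\fa^k}$, the homotopy fibre $F$ of the retraction is a co-$H$-space, and
$$
\Omega\z{\fb+\fa^k}\simeq\Omega\z{\fb}\times\Omega F.
$$
\end{proposition}

\begin{proof}
Let $\ell$ be the least common multiple in question, and take $K=K(\fb+\fa^k)$ on a vertex set containing $\mu_\ell$. List the $p$ vertices of $\mu_\ell$ first and the others after them, each group in lexicographic order. Monomials in $\fa^k$ have degree greater than $p$, so $K_{[p]}=K(\fb)$.

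A missing face with largest vertex beyond $p$ has the form $\mu_f$ with $f\in\fa^k$. Deleting that vertex gives $\mu_{f/x}$ for some variable $x$. So $g_p(K)\leq1$ by~\eqref{ESquare}.

Let $\iota\colon F\to\zk$ be the homotopy fibre of $\pi\colon\zk\to\z{\fb}$. Since $\pi$ has a section, the loop space decomposes as stated, and the connecting map $\Omega\z{\fb}\to F$ is nullhomotopic. Consequently a map into $F$ is nullhomotopic as soon as its composite with $\iota$ is.

Take $U_1,U_2$ as in Lemma~\ref{LCover}. The restriction of $\iota$ to $\iota^{-1}(U_j)$ factors up to homotopy through $\pi\circ\iota$, which is nullhomotopic. Hence the two open sets $\iota^{-1}(U_j)$ are contractible in $F$. They cover $F$, which has the homotopy type of a connected $CW$-complex, so $F$ is a co-$H$-space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TMatroid}]
The missing faces of $K$ are the circuits of $M$. Let $\mu_1,\ldots,\mu_m$ be pairwise disjoint circuits such that $\mu_1^-\cup\cdots\cup\mu_m^-$ is independent, and let $I$ be their union. Then $I$ has rank at least $|I|-m$.

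Choose any elements $v_j\in\mu_j$. Each $v_j$ lies in the closure of $\mu_j-\{v_j\}$, so $I-\{v_1,\ldots,v_m\}$ spans $I$. This set has $|I|-m$ elements and rank at least $|I|-m$, so it is independent. Therefore $K_I=\partial\mu_1\ast\cdots\ast\partial\mu_m$, which says that $M|I$ is the direct sum of these circuits.

Thus $g(K)\leq s(K)$, and all the inequalities in~\eqref{EChain} are equalities. This proves the first assertion.

If $K$ is Golod over some field, then the cup length over that field is at most $1$. So (1) implies~(2). Condition~(2) says that $s(K)\leq1$, so $g(K)\leq1$ and $\zk$ splits by Theorem~\ref{TOrder}. Each $K_I$ is a matroid complex, and hence is contractible or homotopy equivalent to a wedge of spheres~\cite{Bjorner}. So (2) implies~(4), where a point counts as the empty wedge. Clearly (4) implies~(3), and (3) implies~(1) by~\cite{IK}.
\end{proof}

\end{document}
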